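\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}
\newcommand{\Int}{\operatorname{Int}}

\title[Essential annuli in arbitrary genus]{Essential annuli in the exteriors of handlebody-knots of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Koda--Ozawa classification of essential annuli in handlebody-knot exteriors from genus two to all genera. To an essential annulus that meets every compressing disk we attach a triple of intersection numbers, and we prove that the triples which occur are exactly the spherical ones. We deduce that an exterior containing an essential annulus contains one that meets a compressing disk in at most ten points. The number ten is best possible.
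\end{abstract}

\maketitle

\section*{Introduction}

An essential annulus in the exterior of a knot in $S^3$ is a cabling annulus or part of a decomposing sphere. In either case its boundary meets a meridian in at most two points. For a \emph{handlebody-knot}, that is, a handlebody $V\subset S^3$, the boundary of an essential annulus has much more room once the genus is at least two.

Koda and Ozawa \cite[Theorem 3.3]{KO} divided the essential annuli in genus two into four types. An annulus of Type 1, 2 or 3 misses some compressing disk for $\partial V$. The heart of their theorem is the description of the remaining Type 4. Such an annulus has parallel boundary curves, winds twice around a solid torus, and arises from an Eudave-Mu\~noz knot. The proof rests on facts about punctured spheres and tori in knot exteriors, notably those of Gordon and Luecke \cite{GL}, and so is confined to genus two.

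Here we treat all genera. Types 1, 2 and 3 are defined as before. An annulus of Type 4, together with $\partial V$, divides $S^3$ into three pieces. Counting how often an essential disk in each piece must cross the annulus gives a triple $(v;w_1,w_2)$, which we call the signature. We prove that
\[
\frac1v+\frac1{w_1}+\frac1{w_2}>1,
\]
so that Type 4 splits into a cyclic, a dihedral and a polyhedral type (Section \ref{sec:class}). The polyhedral type has just eight signatures. We then prove that every signature on the list occurs, and we determine which occur for non-separating annuli (Section \ref{sec:real}). Thus the list cannot be shortened. Finally, we show that every essential annulus is disjoint from an essential annulus which meets some compressing disk in at most ten points. Ten cannot be lowered in any genus greater than $120$, even for atoroidal exteriors (Section \ref{sec:ten}). Unlike the genus two theorem, our classification describes Type 4 by numerical invariants rather than by a list of knots. It also leaves open the least genus in which a given signature appears.

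The genus two classification was refined and applied by Funayoshi and Koda \cite{FK}, by Koda, Ozawa and Wang \cite{KOW1,KOW2}, and by Ozawa and Wang \cite{OW}, in each case in genus two. In higher genus, a special class of Type 1 annuli is studied in \cite{IKO} and \cite[Appendix B]{KO}. We know of no earlier general classification in higher genus.

The inequality above comes from the curvature argument of Coffey and Rubinstein \cite{CR}, who studied manifolds glued from three handlebodies. We repeat that argument for pieces which need not be handlebodies, and we also borrow their method of counting crossings along waves. The main new ingredient is the construction in Section \ref{sec:real}. It places any spherical triangle tiling inside $S^3$ without creating disks smaller than the tiles.

We work in the piecewise linear category, except in the proof of Lemma \ref{lem:loop}.

\begin{notation}
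We write $\#X$ for the number of components of $X$ and $N(X)$ for a regular neighborhood. For a $3$-submanifold $X\subset S^3$ we put $E(X)=S^3\setminus\Int X$. The letter $V$ always denotes a handlebody-knot of genus $g\geqslant2$. We set $1/\infty=0$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

Let $Y\subset S^3$ be a compact $3$-manifold. A properly embedded disk in $Y$ is \emph{essential} if its boundary is essential in $\partial Y$. A properly embedded annulus is \emph{essential} if it is incompressible and boundary-incompressible. A \emph{compressing disk} for $\partial V$ is an essential disk in $V$ or in $E(V)$. We call $Y$ \emph{simple} if it is irreducible and boundary-irreducible and all its incompressible annuli and tori are boundary-parallel.

\begin{lemma}[{\cite[Lemma 1.4]{KO}}]\label{lem:KO}
Suppose that $E(V)$ is boundary-irreducible. A properly embedded annulus in $E(V)$ whose boundary curves are essential in $\partial V$ is either essential or boundary-parallel.
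\end{lemma}

By Myers \cite[Theorem 1.1]{My}, for each $k\geqslant2$ a $3$-ball contains $k$ disjoint properly embedded arcs with simple exterior. We use this in the following form.

\begin{lemma}[\cite{My}]\label{lem:myers}
Every handlebody of genus at least two embeds in $S^3$ with simple exterior.
\end{lemma}

For a closed $1$-manifold $c\subset\partial Y$, let $\iota(Y,c)$ be the minimum of $\#(\partial D\cap c)$ over the essential disks $D$ in $Y$. It is $\infty$ if there is no such disk. The next lemma is a known form of the loop theorem. We include a proof by the exchange argument of Meeks and Yau \cite{MY}.

\begin{lemma}\label{lem:loop}
A loop in $\partial Y$ which is null-homotopic in $Y$ but not in $\partial Y$ crosses $c$ at least $\iota(Y,c)$ times.
\end{lemma}

\begin{proof}
Suppose that the loop crosses $c$ exactly $m$ times. Give $\partial Y$ a Riemannian metric which is a product near $c$, and insert flat annuli of height $L$ along $c$. For large $L$ the loop can be drawn with length less than $(m+1)L$. Let $\alpha$ be a shortest loop which is null-homotopic in $Y$ but not in $\partial Y$. It is a closed geodesic, and it traverses the flat annuli at most $m$ times.

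The lifts of $\alpha$ to the universal cover of $Y$ are closed. Each lift is embedded, since otherwise it splits into two shorter loops, one of which is essential in the boundary. Two lifts bound singular disks, so their mod $2$ intersection number is zero. Hence if two distinct lifts meet, they cross at two points, which divide them into four arcs. Join the shortest of these arcs to each of the two arcs of the other lift. This gives two loops with corners, neither longer than $\alpha$, and one of them is essential in the boundary. Rounding its corners contradicts the choice of $\alpha$.

So $\alpha$ covers a simple closed curve. The fundamental group of each component of $Y$ is torsion-free, so this curve is null-homotopic in $Y$. Dehn's lemma now gives $\iota(Y,c)\leqslant m$.
\end{proof}

A \emph{triad} is a decomposition $S^3=Y_1\cup Y_2\cup Y_3$ into compact, possibly disconnected, $3$-manifolds with disjoint interiors such that:
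\begin{itemize}
\item $\gamma=Y_1\cap Y_2\cap Y_3$ is a non-empty link;
\item each \emph{page} $Y_i\cap Y_j$ is a surface with boundary $\gamma$, having no disk components and no closed components.
\end{itemize}
Every component of $\gamma$ is then essential in each $\partial Y_i$. The \emph{girth} of $Y_i$ is $\iota(Y_i,\gamma)/2$, which is an integer or $\infty$. If one page in $\partial Y_i$ consists of annuli and $c$ is the union of their cores, the girth equals $\iota(Y_i,c)$.

\begin{lemma}[cf.\ \cite{CR}]\label{lem:triad}
If the girths $n_1,n_2,n_3$ of a triad are positive, then $1/n_1+1/n_2+1/n_3>1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loop}, each page is $\pi_1$-injective in the two adjacent pieces. In particular, a component of $\gamma$ pushed into $\Int Y_1$ is non-trivial in $Y_1$. Let $f:D^2\to S^3$ be a null-homotopy of this loop, transverse to $\gamma$ and to the pages. The preimage $G$ of the pages is non-empty and consists of circles and trivalent graphs. Choose $f$ to minimize first the number of vertices of $G$ and then the number of circles. Give color $i$ to the regions mapped into $Y_i$.

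Let $G_0$ be an innermost component of $G$. It is not a circle, since such a circle would be null-homotopic in its page and could be removed.

We claim that no edge $e$ of $G_0$ maps to a path which is homotopic in its page, rel endpoints, into $\gamma$. Otherwise, after a homotopy preserving $G$, a disk neighborhood $\Delta$ of $e$ maps into a solid torus component of $N(\gamma)$. The three colors appear in opposite cyclic orders at the two ends of $e$, so $f(\Delta)$ crosses $\gamma$ twice with opposite signs. Thus $f|_{\partial\Delta}$ is null-homotopic in $N(\gamma)\setminus\gamma$. Redefining $f$ on $\Delta$ removes two vertices, a contradiction.

It follows that the boundary of a bounded face of $G_0$ of color $i$ is not null-homotopic in $\partial Y_i$. Indeed, its lift to the universal cover of $\partial Y_i$ traces a non-backtracking path in the tree dual to the lifts of $\gamma$. By Lemma \ref{lem:loop}, the face has at least $2n_i$ vertices. If $G_0$ has $m$ vertices, it has $m/2+1$ bounded faces, and each vertex lies on one face of each color. Therefore $m/2+1\leqslant\sum_i m/(2n_i)$.
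\end{proof}

\section{Classification of the essential annuli}\label{sec:class}

Let $A\subset E(V)$ be a properly embedded annulus whose boundary curves are essential in $\partial V$. If $A$ separates $E(V)$, let $W_1$ and $W_2$ be the two sides. Otherwise let $W_1=N(A)$, and let $W_2$ be the closure of its complement in $E(V)$. In both cases $(V,W_1,W_2)$ is a triad. Let $v,w_1,w_2$ be its girths. We call $(v;w_1,w_2)$ the \emph{signature} of $A$. For separating $A$ we number the sides so that $w_1\leqslant w_2$. Explicitly,
\begin{align*}
\iota(V,\partial A)&=2v &&\text{if $A$ is separating},\\
\iota(V,\partial A)&=v,\quad w_1=2 &&\text{if $A$ is non-separating}.
\end{align*}

We consider the following types of essential annuli $A$.
\begin{description}
\item[{\rm Type 1}] Both components of $\partial A$ bound disks in $V$.
\item[{\rm Type 2}] Exactly one component of $\partial A$ bounds a disk in $V$.
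\item[{\rm Type 3}] Neither does, but $A$ misses some compressing disk for $\partial V$.
\item[{\rm Type 4A (cyclic type)}] The signature is $(1;w_1,w_2)$, where $2\leqslant w_1\leqslant w_2\leqslant\infty$ and $w_1<\infty$.
\item[{\rm Type 4D (dihedral type)}] The signature is $(n;2,2)$ or $(2;2,n)$, where $2\leqslant n<\infty$.
\item[{\rm Type 4E (polyhedral type)}] The signature is one of
\begin{gather*}
(2;3,3),\ (3;2,3),\qquad (2;3,4),\ (3;2,4),\ (4;2,3),\\
(2;3,5),\ (3;2,5),\ (5;2,3).
\end{gather*}
\end{description}
In genus two, Types 1, 2 and 3 are those of \cite{KO}, as characterized at the end of the proof of Theorem 3.3 there. As in that paper, we say that an essential annulus is of \emph{Type 4} if it cannot be made disjoint from any compressing disk for $\partial V$.

\begin{theorem}\label{thm:class}
Let $V$ be a handlebody-knot of any genus $g\geqslant2$. Every essential annulus $A$ in $E(V)$ is of exactly one of the Types $1$, $2$, $3$, $4\mathrm A$, $4\mathrm D$ and $4\mathrm E$. If $A$ is of Type $4\mathrm A$, then it is separating and its boundary curves are not parallel in $\partial V$.
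\end{theorem}

If $E(V)$ is boundary-reducible, the usual innermost circle and outermost arc argument gives an essential disk in $E(V)$ disjoint from a given essential annulus. So Type 4 occurs only in boundary-irreducible exteriors.

\begin{lemma}\label{lem:girth}
\begin{enumerate}
\item Let $(V,Y_1,Y_2)$ be a triad such that $Y_1\cap Y_2$ consists of essential annuli in $E(V)$. If $E(V)$ is boundary-irreducible, then $Y_1$ and $Y_2$ have girth at least two.
\item An annulus as above is essential and of Type $4$ if and only if $v\geqslant1$ and $w_1,w_2\geqslant2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves of $\gamma$ are essential in $\partial V$ and in the boundary of each piece. Hence a curve in a page is essential in one adjacent boundary if and only if it is essential in the other.

(1) Let $D\subset Y_i$ be an essential disk meeting $\gamma$ minimally. If $D$ misses $\gamma$, it compresses $\partial V$ or one of the annuli. If it meets $\gamma$ twice, it boundary-compresses one of the annuli. Both are impossible.

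(2) Necessity follows from (1). Conversely, a compressing or boundary-compressing disk for $A$ gives an essential disk in some $W_i$ meeting $\gamma$ at most twice. A compressing disk for $\partial V$ disjoint from $A$ gives an essential disk in some piece missing $\gamma$. The inequalities exclude both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
An annulus of Type 1, 2 or 3 misses a compressing disk, and every other essential annulus is of Type 4. By Lemma \ref{lem:girth}(2), annuli of Types 4A, 4D and 4E are of Type 4, so the six types are mutually exclusive.

Let $A$ be of Type 4. Then $1\leqslant v<\infty$ and $2\leqslant w_1\leqslant w_2$. Lemma \ref{lem:triad} gives $1/v+1/w_1+1/w_2>1$. The solutions are precisely the signatures listed.

Suppose that $v=1$, and that $A$ is non-separating or has parallel boundary curves. Then an essential disk $D\subset V$ meets a component $a$ of $\partial A$ once, and the other component is either disjoint from $D$ or parallel to $a$. The frontier of $N(D\cup a)$ in $V$ is a disk, which is essential because $g\geqslant2$. It can be taken disjoint from $\partial A$, a contradiction.
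\end{proof}

In genus two, a Type 4 annulus winds exactly twice around a solid torus. In general we have the following.

\begin{corollary}\label{cor:mult}
A Type $4$ annulus with parallel boundary curves cuts off from $E(V)$ a solid torus, around which it winds $q\geqslant2$ times. If $q\geqslant6$, its signature is $(2;2,q)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:class} we have $v\geqslant2$, so $w_1$ and $w_2$ are finite. One side of the annulus is bounded by a torus and contains an essential disk, so it is a solid torus. Its girth is $q$, and the last assertion is read off from the list.
\end{proof}

\section{Realization of the signatures}\label{sec:real}

\begin{theorem}\label{thm:real}
Every triple $(v;w_1,w_2)$ listed under Types $4\mathrm A$, $4\mathrm D$ and $4\mathrm E$ is the signature of a separating essential annulus in the exterior of a handlebody-knot. Suppose further that $v\geqslant2$, and define $N$ by
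\[
\frac2N=\frac1v+\frac1{w_1}+\frac1{w_2}-1 .
\]
Then, in every genus $g>2N$, the triple is realized
\begin{enumerate}
\item by an annulus for which a prescribed one of $W_1$ and $W_2$ is a solid torus; and
\item if $w_1=2$, by a non-separating annulus.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:class}, the conditions $v\geqslant2$ and $w_1=2$ are also necessary for a non-separating Type 4 annulus.

We begin with a criterion that bounds $\iota(Y,c)$ from below. Let $Y\subset S^3$ have connected boundary. Let $\mathcal E$ be a union of disjoint properly embedded disks in $Y$, transverse to $c$, and let $Y_0$ be $Y$ cut along $\mathcal E$. We call the copies of the disks in $\partial Y_0$ \emph{scars}, and the arcs into which $c$ is cut \emph{strands}.

\begin{lemma}\label{lem:count}
Let $n\geqslant2$. Each of the following conditions implies $\iota(Y,c)\geqslant n$.
\begin{enumerate}
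\item $Y_0$ consists of balls, and no strand joins a scar to itself. On each ball, at least two scars form a cycle, the \emph{rim}, in which consecutive scars are joined by at least $n$ strands. There is at most one further scar, the \emph{hub}, and it is joined by strands to $n$ different rim scars.
\item $Y_0$ is connected and boundary-irreducible and is not a ball. Each scar contains $n$ endpoints of strands. The complement in $\partial Y_0$ of the scars and strands is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), the graph formed by the scars and strands has no cycle contained in a disk of $\partial Y_0$, since such a cycle would separate. So in both cases $c$ and $\partial\mathcal E$ bound no bigon.

Let $D\subset Y$ be an essential disk. In a bigon between $\partial D$ and $\partial\mathcal E$, any arc of $c$ entering through $\partial\mathcal E$ leaves through $\partial D$. We may therefore remove all such bigons without increasing $\#(\partial D\cap c)$. As $Y$ is irreducible, we may also remove the circles of $D\cap\mathcal E$.

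Suppose first that $D\cap\mathcal E=\emptyset$. Then $\partial D$ bounds a disk in $\partial Y_0$, and every such disk contains a scar. In case (1), $\partial D$ separates two consecutive rim scars, or separates the hub from the whole rim. Either way it crosses at least $n$ strands. In case (2), let the disk contain $j\geqslant1$ scars. At most $j-1$ strands lie entirely inside it, so $\partial D$ meets $c$ at least $nj-2(j-1)\geqslant n$ times.

Otherwise, $\mathcal E$ cuts off two disjoint outermost subdisks from $D$. Each meets $\partial D$ in an arc $\omega$, a \emph{wave}, with both ends on one scar $s$. Together with an arc of $\partial s$, the wave bounds a disk $\delta\subset\partial Y_0$ whose interior misses $s$. Every such $\delta$ contains a scar, since there are no bigons. As $2(n-1)\geqslant n$, it suffices to show that $\#(\omega\cap c)\geqslant n-1$.

In case (1), $\omega$ divides the scars other than $s$ into two non-empty sets. If it separates two rim scars, it separates two consecutive ones and crosses $n$ strands. If not, it separates the hub from all the rim scars other than $s$, and crosses at least $n-1$ strands.

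In case (2), let $\delta$ contain $j\geqslant1$ scars. The strands lying in $\delta$ form a forest on these scars and $s$. They therefore use at most $2j-1$ of the $nj$ endpoints on the $j$ scars. Each remaining endpoint gives a crossing with $\omega$, and $nj-(2j-1)\geqslant n-1$.
\end{proof}

A \emph{ribbon surface} is a compact oriented surface divided into disks and bands. The arcs along which the bands are attached to the disks are called \emph{feet}. The next lemma supplies the rims needed in Lemma \ref{lem:count}(1).

\begin{lemma}\label{lem:arc}
Let $R_0$ be a ribbon surface with $b$ boundary components. Let $p_0,p_1\in\partial R_0$ lie on two different disks, away from the feet, and suppose that every other disk has at least two feet. Let $n\geqslant1$ and $k\geqslant b+3$. Then one can attach $k$ new bands to obtain a connected ribbon surface $R$ containing a non-separating proper arc $\lambda$ from $p_0$ to $p_1$ such that:
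\begin{enumerate}
\item $\lambda$ runs through every band it enters;
\item each arc in which $\lambda$ meets a disk joins two different feet, or joins some $p_i$ to a foot of a new band;
\item any two cyclically adjacent feet of a disk are joined by at least $n$ of these arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0,1$, attach a band whose feet lie immediately on either side of $p_i$. From now on, the two feet adjacent to $p_i$ always belong to new bands. With at most $b+1$ further bands we make the boundary connected. The surface is then connected and has positive genus. Next attach bands which alternately split the boundary into two circles, one containing each $p_i$, and rejoin these circles. Stop when $k$ bands have been used.

Choose a non-separating arc $\lambda_0$ from $p_0$ to $p_1$. Apply to it, with fixed endpoints, the $t$-th power of the Dehn twist along $\partial R$. Let $\lambda$ be the result, isotoped to meet the feet minimally. It follows a reduced path in the core graph of $R$, which gives (1) and the statement in (2) about arcs joining two feet.

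The core graph has no vertex of valence one. Hence the boundary circle through $p_i$ is a cyclically reduced loop $b_i$, and $\lambda$ follows the reduced form of $b_0^{t}\lambda_0b_1^{-t}$. The arc $\lambda_0$ is not boundary-parallel and $R$ is not an annulus. So a lift of $\lambda_0$ to the universal cover joins two boundary lines with no common end, and the cancellation in $b_0^{t}\lambda_0b_1^{-t}$ is bounded independently of $t$.

For large $t$, then, each end of $\lambda$ follows its boundary circle more than $n$ times. In particular it leaves its first disk through a foot adjacent to $p_i$, which completes (2). Every boundary circle contains some $p_i$, so (3) holds as well.
\end{proof}

In what follows, $R_0$ and $R$ are identified with subsets of the bottom $R\times\{0\}$ of the handlebody $R\times[0,1]$. The arc $\lambda$ is drawn in the top $R\times\{1\}$ and is extended vertically down to $p_0$ and $p_1$. The \emph{band disks} are the products of the co-cores of the bands with $[0,1]$.

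\begin{lemma}[Realization of Types 4D and 4E]\label{lem:DE}
Let $v,w,x\geqslant2$ be integers with $2/N=1/v+1/w+1/x-1>0$, and let $g>2N$. There is a triad $(V,W,X)$ with girths $v,w,x$ such that $V$ is a handlebody of genus $g$, $X$ is a solid torus, and $V\cap W$ is connected. Moreover, $X\cap W$ can be taken to be a single annulus or, if $x=2$, a pair of longitudinal annuli.
\end{lemma}

\begin{proof}
\emph{Step 1: the tiling.}
The sphere is tiled by $2N$ triangles with angles $\pi/v$, $\pi/w$, $\pi/x$. The dual decomposition is trivalent. Its faces are $2v$-gons, $2w$-gons and $2x$-gons, which we color $V$, $W$ and $X$ respectively. Each pair of colors meets along $N$ edges. There are $N/v\geqslant2$ faces of color $V$ and $N/w\geqslant2$ of color $W$.

Remove a small open disk centered at the midpoint of an edge between a $V$-face and a $W$-face. Call the remaining disk $\beta$. We call these two truncated faces $\Phi_V$ and $\Phi_W$, and we call the other $V$- and $W$-faces \emph{inner}.

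Choose a cyclic permutation $\Phi\mapsto\Phi'$ of the $X$-faces. For each $X$-face $\Phi$, attach a $1$-handle $\Phi\times[1,2]$ to $\beta\times[0,1]$ along $\Phi\times\{1\}$. Glue $\Phi\times\{2\}$ to $\Phi'\times\{0\}$ by an isomorphism of polygons which preserves the orientation and the colors of the adjacent faces. Let $H$ be the resulting handlebody.

The prisms over the $X$-faces and the $1$-handles form a solid torus $X$. It is the mapping torus of a rotation of a $2x$-gon, and we are free to choose this rotation. For the first conclusion we take the rotation through $2\pi/x$. For the second we take the identity.

Color each side of a $1$-handle like the adjacent face. This colors all of $\partial H$ by $V$ and $W$. The part of color $V$ is $R_0\cup\rho$, where $\rho=(\partial\beta\cap\Phi_V)\times[0,1]$ and $R_0$ is a ribbon surface. The disks of $R_0$ are the $2N/v$ copies of the $V$-faces in $\beta\times\{0,1\}$, and its $N$ bands are sides of $1$-handles. Each disk has $v$ feet. Each band joins level $0$ to level $1$, so each boundary circle uses at least two of the $2N$ band sides. Hence $\#\partial R_0\leqslant N$.

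\smallskip
\emph{Step 2: the embedding.}
Let $p_0$ and $p_1$ be the two ends of $\rho$, regarded as short intervals in $\partial R_0$. Apply Lemma \ref{lem:arc} with $n=1$ and
\[
k=g-N+N/v\geqslant N+3 .
\]
Glue $V_0=R\times[0,1]$ to $H$ by identifying the two copies of $R_0$ and identifying $\rho$ with a thin band along $\lambda$. Let $B$ be the resulting orientable manifold.

The ball $\beta\times[\varepsilon,1-\varepsilon]$ meets the rest of $B$ in a single disk, made of its two ends and a piece of $\rho$. The rest of $B$ consists of two balls joined by $1$-handles, a collar on part of their boundary, and $k$ further $1$-handles coming from the new bands. So $B$ is a handlebody of genus at least two. Using Lemma \ref{lem:myers}, embed $B$ in $S^3$ with simple exterior.

Let $V$ be the union of $V_0$ and the prisms $\Phi\times[0,1]$ over the $V$-faces. Let $W$ be the union of $E(B)$ and the prisms over the $W$-faces. The prism over $\Phi_V$ meets $V_0$ in a disk, and the prism over $\Phi_W$ meets $E(B)$ in a disk. The prisms over inner faces are $1$-handles. Thus $V$ is a handlebody, of genus
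\[
1-\chi(R)+(N/v-1)=N+k-N/v=g .
\]

Let $S$ be the closure of $\partial V_0\setminus(R_0\cup\rho)$. It is connected, because $\lambda$ does not separate $R$. The page $V\cap W$ is the union of $S$ and the strips $e\times[0,1]$, where $e$ runs over the edges of $\beta$ between the colors $V$ and $W$. Both ends of each strip lie on $S$. So $V\cap W$ is connected, and $(V,W,X)$ is a triad. By the choice of the rotation, $X\cap W$ has the required form and $X$ has girth $x$.

\smallskip
\emph{Step 3: the girth of $V$.}
Let $c$ be the union of the cores of the annuli $V\cap X$. Absorb the prism over $\Phi_V$ into $V_0$ by a homeomorphism. Then $c$ consists of the cores of the old bands, $v$ arcs along each inner prism, and $v$ parallel arcs which follow $\lambda$ and end on the feet of the old bands at the two copies of $\Phi_V$.

Cut $V$ along the band disks and the middle disks $\Phi\times\{1/2\}$ of the inner prisms. We obtain one ball for each disk of $R$. By Lemma \ref{lem:arc}(3), the scars of the band disks form a rim whose consecutive members are joined by at least $v$ strands. If the disk of $R$ is an inner face, the ball has one further scar, and it is joined to the scars of the $v$ old feet. No strand joins a scar to itself, by Lemma \ref{lem:arc}(2). In particular, the strands passing through $p_i$ run from old feet to a new one.

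Lemma \ref{lem:count}(1) gives $\iota(V,c)\geqslant v$. The middle disk of an inner prism shows that equality holds.

\smallskip
\emph{Step 4: the girth of $W$.}
Now let $c$ be the union of the cores of $W\cap X$. Cut $W$ along the middle disks of its inner prisms. The result is homeomorphic to $E(B)$, and each scar contains $w$ endpoints of strands.

The page $V\cap W$ is cut only across the middles of some strips, so it remains connected. Every other point of the complement of the scars and strands can be joined to it within that complement. Lemma \ref{lem:count}(2) gives $\iota(W,c)\geqslant w$, and a middle disk again gives equality.
\end{proof}

\begin{lemma}[Realization of Type 4A]\label{lem:A}
Let $2\leqslant w_1\leqslant w_2\leqslant\infty$ with $w_1<\infty$. There are a handlebody $Y\subset S^3$ and a non-separating simple closed curve $K\subset\partial Y$ with $\iota(Y,K)=w_1$ and $\iota(E(Y),K)=w_2$.
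\end{lemma}

\begin{proof}
Take a cylinder $h=D^2\times[0,1]$ with $w_1$ vertical arcs on its side. Join its two end disks by $w_1$ bands so as to form a ribbon surface. Match the feet so that the cores of the bands and the vertical arcs make up one circle. Cut one band across its middle, and cap the two free ends with disks carrying points $p_0$ and $p_1$. The circle becomes an arc $K_0$ from $p_0$ to $p_1$.

If $w_2<\infty$, insert $w_2$ disks into another band. Join them cyclically by $w_2$ further bands, forming an annulus whose core $m$ crosses $K_0$ once in each inserted disk. In either case, call the resulting ribbon surface $R_0$.

Apply Lemma \ref{lem:arc} with $n=w_1$. Let $Y$ be $R\times[0,1]$ with $h$ attached as a $1$-handle along its end disks in the bottom, and put $K=K_0\cup\lambda$. Cut $Y$ along the band disks and the co-core of $h$. Then Lemma \ref{lem:count}(1) applies with $n=w_1$, the two scars of the co-core being the hubs. The co-core meets $K$ in $w_1$ points, so $\iota(Y,K)=w_1$.

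The top $R\times\{1\}$ remains connected when $\lambda$ is removed. Every other point of $\partial Y\setminus(K\cup m)$ can be joined to it through $\partial R\times[0,1]$ without crossing $K\cup m$. Hence $\partial Y\setminus(K\cup m)$ is connected, where $m=\emptyset$ if $w_2=\infty$.

If $w_2=\infty$, embed $Y$ in $S^3$ with simple exterior. Otherwise, $m$ meets a band disk exactly once, so attaching a $2$-handle to $Y$ along $m$ gives a handlebody $B$ of genus at least two. Embed $B$ with simple exterior. Then $E(Y)$ is $E(B)$ with a $1$-handle attached, whose co-core is bounded by $m$ and meets $K$ in $w_2$ points. Lemma \ref{lem:count}(2) gives $\iota(E(Y),K)=w_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose that $v\geqslant2$, and apply Lemma \ref{lem:DE} with $(x,w)$ equal to $(w_1,w_2)$ or $(w_2,w_1)$. If $X\cap W$ is a single annulus, let $A=X\cap W$. If it is a pair of longitudinal annuli, then $X=N(A)$ for an annulus $A$ parallel to both. This annulus is non-separating because $W$ is connected.

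Suppose that $v=1$, and take $Y$ and $K$ from Lemma \ref{lem:A}. Let $F=\partial Y\setminus\Int N(K)$. Let $V=F\times[-1,1]$ be a thickening of $F$, and let $A=\partial Y\cap E(V)$. The two sides of $A$ are copies of $Y$ and $E(Y)$, with girths $w_1$ and $w_2$. The surfaces $F\times\{\pm1\}$ are incompressible in $V$, and a vertical essential disk meets $\partial A$ twice. So $V$ has girth one.

In all cases $A$ has the required signature, and it is essential by Lemma \ref{lem:girth}(2).
\end{proof}

\section{Essential annuli that meet a compressing disk in few points}\label{sec:ten}

The signatures $(n;2,2)$ show that a single essential annulus can meet every compressing disk arbitrarily often. There is always, however, another annulus that does not.

\begin{theorem}\label{thm:ten}
\begin{enumerate}
\item Let $V$ be a handlebody-knot of any genus $g\geqslant2$, and let $A$ be an essential annulus in $E(V)$. Then there are an essential annulus $A'$ disjoint from $A$ and a compressing disk $D$ for $\partial V$ with $\#(\partial A'\cap\partial D)\leqslant10$.
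\item For every $g>120$ there is a genus $g$ handlebody-knot whose exterior is boundary-irreducible and atoroidal and contains, up to isotopy, exactly one essential annulus. The boundary of this annulus meets every compressing disk in at least $10$ points.
\end{enumerate}
\end{theorem}

For (1) we enlarge $A$ to a maximal $I$-bundle, as in the theory of characteristic submanifolds \cite{JS,Joh}. Put $M=E(V)$. A \emph{wall} is an $I$-bundle $\Sigma\subset M$ over a compact connected surface with non-empty boundary, such that $\Sigma\cap\partial M$ is the associated $\partial I$-bundle and the frontier of $\Sigma$ consists of essential annuli.

\begin{lemma}\label{lem:wall}
Suppose that $M$ is boundary-irreducible. Every essential annulus $A$ is vertical in a wall $\Sigma$ such that $W=\overline{M\setminus\Sigma}$ has girth at least three in the triad $(V,\Sigma,W)$.
\end{lemma}

\begin{proof}
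The neighborhood $N(A)$ is a wall, and every wall satisfies $2\chi(\Sigma)\geqslant\chi(\partial M)$. Among the walls in which $A$ is a vertical annulus away from the frontier, choose $\Sigma$ to minimize first $\chi(\Sigma)$ and then the number of frontier annuli.

By Lemma \ref{lem:girth}(1), $W$ has girth at least two. Suppose that its girth is two. Then some essential disk $D\subset W$ meets the frontier in two spanning arcs, which we may take to be fibers. The manifold $\Sigma'=\Sigma\cup N(D)$ is an $I$-bundle with $\chi(\Sigma')=\chi(\Sigma)-1<0$. It is not a wall, by the choice of $\Sigma$.

Suppose first that a frontier annulus $C$ of $\Sigma'$ has a boundary curve which is inessential in $\partial M$. Since $M$ is boundary-irreducible, both curves of $\partial C$ bound disks in $\partial M$. Each component of $\Sigma'\cap\partial M$ contains a curve of $\partial A$, so the interiors of these disks miss $\Sigma'$. Together with $C$ they bound a ball $U=D^2\times I$ outside $\Sigma'$.

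If $U$ met only one side of $N(D)$, then $D$ would be inessential in $W$. So $U$ meets both sides. Then $\Sigma'\cup U$ is an $I$-bundle with Euler characteristic $\chi(\Sigma)$, whose frontier consists of the frontier annuli of $\Sigma$ that miss $D$. By the choice of $\Sigma$, this frontier is empty. Thus $M$ is an $I$-bundle over a closed surface. As $\partial M$ is connected, that surface is one-sided, which is impossible in $S^3$.

Hence all boundary curves of the frontier of $\Sigma'$ are essential in $\partial M$. By Lemma \ref{lem:KO}, some frontier annulus $C$ is parallel into $\partial M$ across a solid torus $U$. The surface $\Sigma'\cap\partial M$ has negative Euler characteristic and essential boundary, so it does not lie in an annulus of $\partial M$. Therefore $U$ lies outside $\Sigma'$. Choose a boundary-compressing disk for $C$ in $U$ which misses $N(D)$. It boundary-compresses a frontier annulus of $\Sigma$, a contradiction.
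\end{proof}

For (2) we use the icosahedral tiling.

\begin{lemma}\label{lem:unique}
Let $(V,W,X)$ be the triad constructed in Lemma \ref{lem:DE} for $(v,w,x)=(5,3,2)$, with $A=X\cap W$ a single annulus. Then $E(V)$ contains no incompressible torus, and every essential annulus in $E(V)$ is isotopic to $A$.
\end{lemma}

\begin{proof}
Let $c$ be the core of $A$, and let $\mathcal E$ be the union of the middle disks of the inner prisms of $W$. Each of these disks meets $c$ three times, and $\iota(W,c)=3$. An incompressible torus in $W$ could be isotoped off $\mathcal E$ and would then lie in a simple manifold without torus boundary. So there is none.

We claim that every incompressible annulus $F\subset W$ with $\partial F\cap c=\emptyset$ is parallel into $\partial W$. Minimize $\#(F\cap\mathcal E)$ by isotopies keeping $\partial F$ off $c$. Then $F\cap\mathcal E$ contains no circles. If it contains an arc, some disk of $\mathcal E$ has two disjoint outermost subdisks. One of them, $\delta$, meets $c$ at most once.

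If the arc $\delta\cap F$ is inessential in $F$, it cuts off a disk $\delta'$ from $F$. The disk $\delta\cup\delta'$ meets $c$ at most once, so it is parallel to a disk in $\partial W$, which must miss $c$. This allows us to reduce $\#(F\cap\mathcal E)$. So the arc is essential in $F$. Boundary-compressing $F$ along $\delta$ gives a disk meeting $c$ at most twice. That disk is inessential, and hence $F$ is boundary-parallel.

If instead $F\cap\mathcal E=\emptyset$, then $F$ lies in the simple manifold obtained by cutting $W$ along $\mathcal E$. It is parallel there to an annulus $F'$ in the boundary. If $F'$ contained a scar, it would contain a whole component of the trivalent graph of scars and strands. That component has first Betti number at least two, so it would separate the boundary, contrary to Step 4. Thus $F'\subset\partial W$, and the claim follows.

Now let $F$ be an essential annulus or an incompressible torus in $E(V)$, isotoped to minimize $\#(F\cap A)$. Every component of $F\cap A$ is essential in both surfaces. If these components are arcs, a component of $F\cap W$ is a disk meeting $c$ twice. It is inessential in $W$, and it can be pushed across $A$. If they are circles, a component of $F\cap W$ is an annulus with a boundary curve in $A$. By the claim it is parallel into $\partial W$. Since $V\cap W$ is not an annulus, the parallel annulus lies in $A$ or crosses $\partial A$ once. In each case $\#(F\cap A)$ can be reduced.

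So $F$ lies in $W$ or in the solid torus $X$. It is therefore an annulus, parallel to an annulus in $\partial W$ or in $\partial X$. The latter does not lie in $\partial V$, since $F$ is essential, so it contains $A$. Hence $F$ is isotopic to $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
(1) If $E(V)$ is boundary-reducible, then $A$ misses a compressing disk, and we take $A'$ parallel to $A$. Otherwise take $\Sigma$ and $W$ from Lemma \ref{lem:wall}. Their girths are at least $2$ and $3$. Let $v$ be the girth of $V$ in this triad. Either $v=0$, or Lemma \ref{lem:triad} gives
\[
\frac1v>1-\frac12-\frac13=\frac16 .
\]
So $v\leqslant5$, and some essential disk in $V$ meets the whole frontier of $\Sigma$ in at most ten points. Let $A'$ be any frontier annulus.

(2) For $(v,w,x)=(5,3,2)$ we have $N=60$. Hence the triad of Lemma \ref{lem:unique} exists in every genus $g>120$. The annulus $A$ is of Type 4, so $E(V)$ is boundary-irreducible. It is separating with $v=5$, so $\iota(V,\partial A)=10$. Lemma \ref{lem:unique} gives the remaining assertions.
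\end{proof}

We have not determined the least genus in which each signature occurs. The most natural case concerns the number $q$ of Corollary \ref{cor:mult}. Theorem \ref{thm:real} realizes each $q\geqslant2$ in every genus $g>4q$, while $q=2$ when $g=2$ by \cite{KO}. The bounds of Ichihara and Mizushima \cite{IM} on boundary slopes of Montesinos knots suggest the following inequality, which we have been unable to prove or disprove.

\begin{question}
Does every Type 4 annulus with parallel boundary curves, in the exterior of a genus $g$ handlebody-knot, satisfy $q\leqslant g$?
\end{question}

\end{document}
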